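# A Short Solution of Noether's Problem for $p$-groups with a Cyclic Subgroup of Index $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-abelian group of order $p^n$ having an element of order $p^{n-1}$. Hu and Kang showed that the field of invariants $K(G)$ of the regular representation is rational over $K$ if $\operatorname{char}K=p$, or if a primitive $p^{n-1}$-th root of unity has degree $1$ or $p$ over $K$. We give a short elementary proof. For $p=2$, one computation in three variables replaces their division into twelve situations. No earlier rationality theorem for metacyclic groups or for groups of order $8$ or $16$ is needed.

## §1. Introduction

A finite group $G$ permutes independent variables $x(h)$, $h\in G$, over a field $K$ by the rule $g\cdot x(h)=x(gh)$. Write $K(G)$ for the field of invariant rational functions. Noether's problem is to decide when $K(G)$ is rational, that is, purely transcendental, over $K$. The abelian case is surveyed in [Sw].

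We begin with two earlier results on non-abelian $p$-groups. They are quoted only for comparison.

**Theorem 1.1** (Kang [Ka2]). *If $G$ is a metacyclic $p$-group of exponent $p^e$ and $K$ contains a primitive $p^e$-th root of unity, then $K(G)$ is rational over $K$.*

**Theorem 1.2** (Chu, Hu and Kang [CHK; Ka1]). *If $G$ is non-abelian of order $8$ or $16$, then $K(G)$ is rational over $K$, except possibly when $G$ is generalized quaternion of order $16$ and the $8$-th roots of unity generate a non-cyclic extension of $K$.*

Serre showed that rationality does fail for the exceptional group over $\mathbb Q$ [GMS, Theorem 34.7]. Our purpose is to give a simpler proof of the following theorem.

**Theorem 1.3** (Hu and Kang [HuK, Theorem 1.7]). *Let $G$ be a non-abelian group of order $p^n$ with a cyclic subgroup of index $p$. Then $K(G)$ is rational over $K$ in each of the following cases:*

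*(i) $\operatorname{char}K=p$;*

*(ii) $\operatorname{char}K\ne p$, and a primitive $p^{n-1}$-th root of unity $\zeta$ satisfies $[K(\zeta):K]\in\{1,p\}$.*

The same argument gives its companion.

**Theorem 1.4** ([HuK, Theorem 1.8]). *If $G$ is non-abelian of order $p^3$, and $K$ has characteristic $p$ or contains a primitive $p$-th root of unity, then $K(G)$ is rational over $K$.*

Apart from basic algebra and Lüroth's theorem, the only result we use without proof is the textbook description of these groups, in the following weak form.

**Theorem 1.5** ([Su, p. 107]). *A group $G$ as in Theorem 1.3 has $n\ge3$ and has generators $\sigma,\tau$ such that $\sigma$ has order $p^{n-1}$ and $\tau^{-1}\sigma\tau=\sigma^k$, where*

*(i) for odd $p$: $k=1+p^{n-2}$ and $\tau^p=1$;*

*(ii) for $p=2$: $k\equiv\pm1\pmod{2^{n-2}}$ and $\tau^2\in\{1,\sigma^{2^{n-2}}\}$.*

The difficulty of Theorem 1.3 lies at $p=2$. In [HuK] the case $\zeta\in K$ is referred to Theorem 1.1. Otherwise there are four families of groups and three possible conjugates of $\zeta$. Four of the twelve combinations are settled by computations over $K$. The other eight are reduced by changes of variables to groups of order $16$, where Theorem 1.2 is invoked.

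We know of no other proof of the whole theorem; the later papers [Ka3; KMZ] quote [HuK]. Parts of the case $p=2$ can be recovered from case-by-case classifications of actions in three variables. The results on monomial actions collected in [KMZ, §2] apply when $\zeta^2\in K$ and $n\geq4$. Those of Hoshi and Kitayama [HoK] on purely quasi-monomial actions apply when $\tau^2=1$. We use neither classification.

Our proof starts from the four-dimensional representation over $K(\zeta)$ used in [HuK, §4], and passes at once to the field of ratios. Let $\lambda$ generate $\operatorname{Gal}(K(\zeta)/K)$. The $\sigma$-invariant monomials inverted by $\lambda$ have an evident basis $A,B$. One more monomial $z$ is needed, and *it never has to be computed*: symmetry determines the shape of $\tau(z)$ and $\lambda(z)$. After $z$ is rescaled to be fixed by $\lambda$, the invariants of $\tau$ satisfy a single equation, which is linear in one of them. Eliminating that invariant leaves three generators on which $\lambda$ acts by signs.

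For odd $p$ we follow the method of [HuK, Theorem 3.1], shortened by the use of homogeneous coordinates.

Section 2 proves three classical lemmas and settles characteristic $p$. Section 3 treats odd $p$, and Section 4 treats $p=2$.

**Standing Notations.** Monomials have coefficient $1$ and may have negative exponents. If $L/K$ is a finite Galois extension, then $G\times\operatorname{Gal}(L/K)$ acts on $L(x(g):g\in G)$, the first factor on the variables and the second on the coefficients. The fixed field is $K(G)$.

## §2. Generalities

Nothing in this section is new. Proofs are included to keep the argument self-contained.

**Lemma 2.1** (Miyata [Mi]; see also [AHK, Theorem 3.1]). *Let a finite group $\Gamma$ act on a rational function field $F(x)$, with $\gamma(F)=F$ and $\gamma(x)\in Fx+F$ for all $\gamma\in\Gamma$. Then $F(x)^\Gamma$ is rational over $F^\Gamma$.*

*Proof.* The group preserves $F[x]$ and degrees. Non-constant invariant polynomials exist, for example $\prod_\gamma\gamma(x)$. Let $f$ be one of least degree. When an invariant polynomial is divided by $f$, the quotient and remainder are invariant by uniqueness, so the remainder lies in $F^\Gamma$. By induction on the degree, $F[x]^\Gamma=F^\Gamma[f]$.

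Every invariant fraction is a quotient of invariant polynomials: multiply its numerator and denominator by the other conjugates of the denominator. Hence $F(x)^\Gamma=F^\Gamma(f)$. ∎

In characteristic $p$, the regular representation of a $p$-group is triangular in a suitable basis. Applying Lemma 2.1 to one basis vector at a time shows that $K(G)$ is rational. This is Kuniyoshi's theorem [Ku], and it proves Theorems 1.3 and 1.4 in that characteristic. **From now on $\operatorname{char}K\ne p$.**

**Lemma 2.2** (a form of the no-name lemma; cf. [HaK, Theorem 1]). *Let $L/K$ be finite Galois and put $\Gamma=G\times\operatorname{Gal}(L/K)$. Let $W\neq0$ be a $\Gamma$-stable $L$-subspace of $\bigoplus_g L\,x(g)$ on which $G$ acts faithfully. Let $E$ be the field generated over $L$ by the ratios of non-zero elements of $W$. Then $K(G)$ is rational over $E^\Gamma$.*

*Proof.* The group $\Gamma$ acts faithfully on the field $F=L(W)$ and semilinearly on the $F$-space $V=F+\sum_gF\,x(g)$. This space is spanned by invariant vectors. Indeed, an $F$-linear form that kills them kills $\sum_\gamma\gamma(a)\gamma(v)$ for all $a\in F$ and $v\in V$, so it kills $v$ by the linear independence of automorphisms.

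Choose an invariant basis $1,t_1,\dots,t_s$ of $V$, where $s=|G|-\dim W$. The $t_i$ generate $L(x(g):g\in G)$ over $F$, and they are algebraically independent over $F$ because the transcendence degree is $s$. Thus $K(G)=F^\Gamma(t_1,\dots,t_s)$.

Finally, for $0\ne x\in W$ the field $F=E(x)$ is a rational function field over $E$, and $\gamma(x)/x\in E$ for all $\gamma$. By Lemma 2.1, $F^\Gamma$ is rational over $E^\Gamma$. ∎

**Lemma 2.3** (Fischer [Fi]). *Let an $L$-automorphism $\sigma$ of the rational function field $L(t_1,\dots,t_s)$ multiply each $t_i$ by a root of unity. The invariant monomials form a free abelian group of rank $s$, and any basis of this group generates the fixed field over $L$. In particular, the fixed field is rational over $L$.*

*Proof.* The invariant monomials have finite index in the group of all monomials. An invariant polynomial is a linear combination of them, and an invariant fraction is a quotient of invariant polynomials. ∎

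## §3. Proof of Theorems 1.3 and 1.4 for odd $p$

**Theorem 3.1.** *Let $\xi\in K^\times$, and let $\eta\in K$ be a primitive $p$-th root of unity. Define $K$-automorphisms of the rational function field $K(x_0,\dots,x_{p-1})$ by*
$$\sigma:x_0\mapsto x_1\mapsto\cdots\mapsto x_{p-1}\mapsto\xi x_0,\qquad \tau:x_i\mapsto\eta^{-i}x_i .$$
*If $E=K(x_1/x_0,\dots,x_{p-1}/x_0)$, then $E^{\langle\sigma,\tau\rangle}$ is rational over $K$.*

*Proof.* The elements $y_i=\sigma(x_i)/x_i$, for $0\le i<p$, generate $E$ and have product $\xi$. They are permuted cyclically by $\sigma$, and each is multiplied by $\eta^{-1}$ under $\tau$.

The field $E'=K(y_1/y_0,\dots,y_{p-1}/y_0)$ is therefore fixed by $\tau$. Moreover $E=E'(y_0)$ and $y_0^p=\xi\prod_i(y_0/y_i)\in E'$. Since $\tau$ has order $p$ on $E$, we get $E^{\langle\tau\rangle}=E'$. In particular the $p-1$ generators of $E'$ are algebraically independent, so the $y_i$ are linearly independent over $K$.

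The elements $s_j=\sum_i\eta^{-ij}y_i$, for $0\le j<p$, form another basis of $\bigoplus_iKy_i$. Hence $E'=K(s_1/s_0,\dots,s_{p-1}/s_0)$. As $\sigma(s_j)=\eta^js_j$, Lemma 2.3 finishes the proof. ∎

*Proof of Theorem 1.3 for odd $p$.* The group $(\mathbb Z/p^{n-1})^\times$ is cyclic, and its subgroup of order $p$ is generated by $1+p^{n-2}$. So $\operatorname{Gal}(K(\zeta)/K)$ fixes $\zeta^p$, that is, $\zeta^p\in K$.

Take $\sigma,\tau$ as in Theorem 1.5. The subgroup $C=\langle\sigma^p\rangle$ is central, and it contains the commutator $\pi=\sigma^{-1}\tau^{-1}\sigma\tau$, which has order $p$. The subgroup $H=C\times\langle\tau\rangle$ has index $p$. Since $\zeta^p\in K$, there is a character $\chi:H\to K^\times$ with kernel $\langle\tau\rangle$. Put
$$x_i=\sum_{h\in H}\chi(h)^{-1}x(\sigma^ih)\qquad(0\le i<p).$$
These vectors are supported on different cosets of $H$, so they are linearly independent. Because $\tau\sigma^i=\sigma^i\tau\pi^{-i}$, the action on them is that of Theorem 3.1, with $\xi=\chi(\sigma^p)$ and $\eta=\chi(\pi)$. It is faithful, since the stabilizer of $x_0$ is $\langle\tau\rangle$ and $\tau$ moves $x_1$. Now apply Lemma 2.2 with $L=K$, and then Theorem 3.1. ∎

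*Proof of Theorem 1.4 for odd $p$.* If $G$ has an element of order $p^2$, Theorem 1.3 applies. Otherwise $G$ has exponent $p$. In that case choose non-commuting elements $\sigma,\tau$ and repeat the preceding construction with $C=\langle\pi\rangle$, the centre of $G$. The character $\chi$ exists because $K$ contains a primitive $p$-th root of unity. ∎

## §4. Proof of Theorems 1.3 and 1.4 for $p=2$

A non-abelian group of order $8$ has an element of order $4$, and $[K(\sqrt{-1}):K]\le2$. So it is enough to prove Theorem 1.3.

**Step 1. Reduction to three variables.**

Take $\sigma,\tau,k$ as in Theorem 1.5, and put $L=K(\zeta)$ and
$$x_0=\sum_{0\le i<2^{n-1}}\zeta^{-i}x(\sigma^i),\qquad x_1=\tau(x_0).$$
Then, for some $\epsilon\in\{1,-1\}$,
$$\sigma:x_0\mapsto\zeta x_0,\quad x_1\mapsto\zeta^kx_1,\qquad\qquad\tau:x_0\mapsto x_1\mapsto\epsilon x_0 .$$
Thus $G$ acts faithfully on $Lx_0\oplus Lx_1$. If $L=K$, then $K(x_1/x_0)^G$ is rational by Lüroth's theorem, and Lemma 2.2 gives the result.

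Suppose now that $\operatorname{Gal}(L/K)=\{1,\lambda\}$ has order $2$, and put $\omega=\lambda(\zeta)/\zeta$. Since $\lambda(\zeta)$ is an odd power of $\zeta$ different from $\zeta$, we have $\omega^{2^{n-2}}=1$ and $\omega\ne1$. As $k\equiv\pm1\pmod{2^{n-2}}$, it follows that
$$\omega\text{ has even order }2e,\qquad \omega^k\in\{\omega,\omega^{-1}\}.\tag{1}$$

The vectors $x_0$ and $\lambda(x_0)$ are eigenvectors of $\sigma$ with distinct eigenvalues, supported on $\langle\sigma\rangle$. Their images $x_1$ and $\lambda(x_1)$ under $\tau$ are supported on the other coset. So these four vectors are a basis of a space $W$ as in Lemma 2.2. Its field of ratios is the rational function field
$$E=L(y_0,y_1,w),\qquad y_0=\frac{\lambda(x_0)}{x_0},\quad y_1=\frac{\lambda(x_1)}{x_1},\quad w=\frac{x_1}{x_0}.$$
It suffices to show that $E^{\langle\sigma,\tau,\lambda\rangle}$ is rational over $K$. The action is
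$$\begin{aligned}
\sigma&:\ y_0\mapsto\omega y_0,&y_1&\mapsto\omega^ky_1,&w&\mapsto\zeta^{k-1}w,\\
\tau&:\ y_0\mapsto y_1,&y_1&\mapsto y_0,&w&\mapsto\epsilon/w,\\
\lambda&:\ y_0\mapsto1/y_0,&y_1&\mapsto1/y_1,&w&\mapsto wy_1/y_0 .
\end{aligned}\tag{2}$$
On $E$, the maps $\tau$ and $\lambda$ are commuting involutions. Both normalize $\langle\sigma\rangle$, so both preserve $E^{\langle\sigma\rangle}$.

**Step 2. The invariants of $\sigma$.**

By (1), the $\sigma$-invariant monomials in $y_0,y_1$ form a subgroup $N$ of index $2e$ in $\langle y_0,y_1\rangle$. Define
$$(A,B)=\begin{cases}\big((y_0y_1)^e,\ y_0/y_1\big)&\text{if }\omega^k=\omega,\\[2pt] \big(y_0y_1,\ (y_0/y_1)^e\big)&\text{otherwise.}\end{cases}$$
These two monomials lie in $N$, and their matrix of exponents has determinant $-2e$. So they are a basis of $N$. With either definition,
$$\tau:A\mapsto A,\quad B\mapsto1/B,\qquad\qquad\lambda:A\mapsto1/A,\quad B\mapsto1/B.\tag{3}$$

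Let $M$ be the group of $\sigma$-invariant monomials in $y_0,y_1,w$. The exponent of $w$ is a non-zero homomorphism $M\to\mathbb Z$ with kernel $N$. Hence $M$ has a basis $A,B,z$, and Lemma 2.3 gives
$$E^{\langle\sigma\rangle}=L(A,B,z).$$

By (2), $\lambda$ sends monomials to monomials and preserves the exponent of $w$. So $\lambda(z)/z\in N$, say $\lambda(z)/z=A^iB^j$. Replacing $z$ by $zB^h$ changes $j$ to $j-2h$, so we may assume that $j\in\{0,1\}$.

Likewise $\tau$ sends monomials to monomials up to sign, and it negates the exponent of $w$. So $z\,\tau(z)\in\pm N$. This product is fixed by $\tau$, so by (3) it does not involve $B$. We have shown that
$$\lambda(z)=A^iB^jz,\qquad z\,\tau(z)=\pm A^r,\qquad\text{with } i,r\in\mathbb Z,\ j\in\{0,1\}.\tag{4}$$

**Step 3. Rescaling.**

Put
$$\alpha=\frac{A-1}{A+1},\qquad\beta=\frac{B-1}{B+1},\qquad Z=(1+A^i)(1+j\beta)\,z .$$
Since $\operatorname{char}K\neq2$, we have $E^{\langle\sigma\rangle}=L(\alpha,\beta,Z)$, and these three generators are algebraically independent over $L$. By (3),
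$$\tau:\alpha\mapsto\alpha,\quad\beta\mapsto-\beta,\qquad\qquad\lambda:\alpha\mapsto-\alpha,\quad\beta\mapsto-\beta .$$
For $j\in\{0,1\}$ we have $B^j=(1+j\beta)/(1-j\beta)$ and $j^2=j$. Therefore (4) gives
$$\lambda(Z)=(1+A^{-i})(1-j\beta)A^iB^jz=Z,\qquad Z\,\tau(Z)=c\,(1-j\beta^2),\tag{5}$$
where $c=\pm A^r(1+A^i)^2\in L(\alpha)$.

**Step 4. The invariants of $\tau$ and $\lambda$.**

The elements
$$u=\frac{Z+\tau(Z)}2,\qquad v=\frac{Z-\tau(Z)}{2\beta}$$
are fixed by $\tau$, and $Z=u+\beta v$. The second equation of (5) becomes $u^2-\beta^2v^2=c(1-j\beta^2)$, that is,
$$\beta^2\,(v^2-jc)=u^2-c .$$
If $v^2=jc$, then also $u^2=c$, and $Z=u+\beta v$ would be algebraic over $L(\alpha,\beta)$, which it is not. Hence $\beta^2\in L(\alpha,u,v)$.

It follows that $E^{\langle\sigma\rangle}=L(\alpha,u,v)(\beta)$ has degree at most $2$ over $L(\alpha,u,v)$. Since $\tau$ fixes this subfield and moves $\beta$, we conclude that
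$$E^G=L(\alpha,u,v).$$
This field has transcendence degree $3$ over $L$, so $\alpha,u,v$ are algebraically independent.

Finally, $\lambda$ fixes $Z$ and commutes with $\tau$, so it fixes $\tau(Z)$ as well. Thus
$$\lambda:\alpha\mapsto-\alpha,\quad u\mapsto u,\quad v\mapsto-v .$$
The element $\theta=\zeta-\lambda(\zeta)\in L$ is non-zero and satisfies $\lambda(\theta)=-\theta$. So $\theta\alpha,u,\theta v$ are independent generators of $E^G$ over $L$, each fixed by $\lambda$. Therefore
$$E^{\langle\sigma,\tau,\lambda\rangle}=K(\theta\alpha,\ u,\ \theta v),$$
which is rational over $K$. This completes the proof of Theorems 1.3 and 1.4. ∎
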